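\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Exact Leakage and Optimal Key Cost of Single-Shot Secure Quantum Network Coding with Free One-Way Public Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

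\begin{abstract}
Kato, Owari, and Hayashi converted a linear classical code for a multiple unicast network into a single-shot secure quantum network code under two assumptions: the classical code is secret, and its messages are recoverable from a set of edges protected by additional keys. We remove both assumptions and determine what their failure costs. We first compute the worst-case leakage of their protocol, which shows that the assumptions are necessary for that protocol. For every linear code over a sufficiently large field, we then find the exact region of quantum rates and key sizes that end-to-end coding makes perfectly secure. In particular, a classical code with $k$ symbols per session that is secret against $h$ edges gives $k-\lceil\min\{k,h\}/2\rceil$ qudits per session with no additional key. It gives all $k$ qudits with keys derived from $h$ secret symbols, regardless of the number of sessions. Finally, we show that these guarantees are optimal: on an explicit family of networks, no quantum protocol with one-way public communication exceeds them.
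\end{abstract}

\section{Introduction}
When several sender--receiver pairs use one quantum network, their transmissions compete for the same channels. The paper \cite{HINRY} asked whether coding at intermediate nodes relieves this competition, and Leung et al.\ \cite{LOW} showed that the answer depends on the classical communication allowed. Kobayashi et al.\ \cite{KLNR} proved that, with free classical communication, every linear classical multiple unicast code has a perfect quantum counterpart.

In the classical theory, coding also provides secrecy against an eavesdropper, Eve, who accesses only some of the channels \cite{CY}. For linear codes, this secrecy survives active and adaptive attacks \cite{HOKC,CH}. On the quantum side, Owari et al.\ \cite{OKH} gave a secure code for the butterfly network. The papers \cite{SH1,SH2,HS} obtained secrecy from error correction, for networks whose nodes apply unitary operations.

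The general conversion of classical secure codes is due to Kato, Owari, and Hayashi \cite{KOH}. Their protocol runs the classical code coherently, measures the used systems in the Fourier basis, and announces the outcomes to the terminals. The outcomes on a set of protected edges are encrypted with independent one-time pads. Their main theorem \cite[Theorem 2]{KOH} states that the protocol is secure if (i) the classical code is secret and (ii) the messages can be recovered from the protected edges despite Eve's modifications. Condition (ii) is not part of classical security, and meeting it can require an amount of key proportional to the number of sessions. To our knowledge, it has not been determined how much key is really needed, or what rate is possible without it.

We answer these questions with three theorems. Let $h$ bound the number of attacked edges.

Theorem \ref{T1} identifies exactly what Eve can learn from the protocol of \cite{KOH}. Her information is the sum of two dimensions, which measure the failures of (i) and (ii). Thus the two conditions are necessary as well as sufficient. It also follows that the pads can be correlated so that they contain at most $h$ secret symbols in total.

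Theorem \ref{T2}, our main result, assumes neither (i) nor (ii). For an arbitrary linear code, it gives a necessary and sufficient condition on the rates and key sizes of a perfectly secure end-to-end code. Each leaked dimension costs one key symbol or half a qudit. For a secret classical code with $k$ symbols per session, the rate without additional key is therefore $k-\min\{k,h\}/2$, up to rounding.

Theorem \ref{T3} is a converse for arbitrary protocols, which may use any operations at all nodes, many network uses, and small errors. It shows that the above rate is the best that can be guaranteed, for every $k$ and $h$. In particular, there are networks without any preshared randomness on which the secure quantum capacity is arbitrarily close to half of a secure classical rate.

Several ingredients have precedents. Describing accessible information by a group of Pauli operators, and erasing it by a keyed twirl, appears in quantum secret sharing \cite{GLG,Gh}. The use of mixed ancillas to hide a subsystem from a dephasing channel comes from the theory of private subsystems \cite{BRS,JKLP,LJKLP}. Our converses are related to the bounds for the quantum one-time pad \cite{AMTW,SW,BO} and its multi-sender version \cite{Wak}. The contributions here are the leakage formula under active network attacks, the exact multi-session region, and the matching bound for all protocols. As in \cite{KOH}, our codes guarantee secrecy under attack and correct transmission in its absence. They do not correct Eve's errors.

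Section \ref{S2} prepares the classical notions. Section \ref{S3} derives the exact leakage, Section \ref{S4} constructs the codes, and Section \ref{S5} proves their optimality. Section \ref{S6} gives examples, and Section \ref{S7} compares our codes with existing ones. The appendices contain auxiliary lemmas and the classical code used in Section \ref{S5}.

\section{Preparation from linear network coding}\label{S2}
Let $\FF=\FF_q$ have characteristic $p$. Logarithms are to base $q$, and a qudit is a $q$-dimensional system. The symbol $\perp$ refers to the standard dot product. For a subset $T$ of an index set, $\FF^T$ is identified with the space of vectors supported on $T$.

\subsection{Classical linear multiple unicast code}
The network is a directed multigraph whose edge set $E$ is ordered by time of use. Each edge carries one symbol. Session $j\in[n]:=\{1,\ldots,n\}$ sends $k_j$ symbols from a source $s_j$ to a terminal $t_j$. We attach $k_j$ virtual input edges $I_j$ entering $s_j$ and $k_j$ virtual output edges $O_j$ leaving $t_j$. With $I=\bigcup_jI_j$ and $O=\bigcup_jO_j$, we order $G=I\cup E\cup O$ so that $I$ comes first and $O$ last. For $S\subset[n]$, we write $I_S=\bigcup_{j\in S}I_j$ and $k(S)=\sum_{j\in S}k_j$, and similarly for other quantities indexed by sessions.

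The code may use a uniform random vector $b\in\FF^{n'}$, hidden from Eve, each of whose entries is known to prescribed nodes. If $y_f$ is the symbol received from the edge $f$, the symbol sent into $e\in E\cup O$ is
\begin{equation}
x_e(y,b)=\sum_{f<e}\theta_{e,f}\,y_f+\sum_i\eta_{e,i}\,b_i ,
\end{equation}
where only symbols available at the tail of $e$ have nonzero coefficients. For a message $a\in\FF^I$, let $y(a,b)\in\FF^G$ be the undisturbed flow, defined by $y_I=a$ and $y_e=x_e(y,b)$ for all $e\in E\cup O$. We always assume that the code is correct, i.e., $y(a,b)_O=a$.

\subsection{Failure of secrecy and recoverability}
Eve attacks a set $A$ belonging to a family $\cA$ of subsets of $E$, where $|A|\le h$. The code may depend on $\cA$ but not on $A$. Since Eve may leave an edge untouched, only the maximal sets need to be listed in $\cA$. The received vectors that she can cause form the set
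\[
\cY_A(b)=\{y\in\FF^G \mid y_e=x_e(y,b)\text{ for all }e\in(E\cup O)\setminus A\}.
\]
The set $\cY_A:=\cY_A(0)$ is a subspace of dimension $|I|+|A|$, and $\cY_A(b)=y(0,b)+\cY_A$.

We also fix a subspace $\Omega$ with $\FF^O\subset\Omega\subset\FF^G$, which will describe the protection of measurement outcomes. We define two subspaces of $\FF^I$:
\begin{align}
L_A&=\{a\mid y(a,b)_A=0\text{ for some }b\}^\perp,\label{LA}\\
D_A&=\{y_I\mid y\in\cY_A\cap\Omega^\perp\}.\label{DA}
\end{align}

\begin{lemma}\label{L1}
(a) A vector $u$ lies in $L_A$ if and only if $u\cdot a$ is a linear function of $y(a,b)_A$. The dimension of $L_A$ is the rank of $(a,b)\mapsto y(a,b)_A$ minus the rank of $b\mapsto y(0,b)_A$. In particular, $\dim L_A\le|A|$.

(b) The space $\{y\in\cY_A\mid y_O=0\}$ has dimension $|A|$. In particular, $\dim D_A\le|A|$.
\end{lemma}
\begin{proof}
By \eqref{LA}, $u\in L_A$ means that $(a,b)\mapsto u\cdot a$ vanishes on the kernel of $(a,b)\mapsto y(a,b)_A$. This gives the first claim of (a). Applying the rank--nullity theorem to the projection of this kernel onto $\FF^I$ gives the dimension. For (b), correctness makes $y\mapsto y_O$ surjective on $\cY_A$, and every $y\in\Omega^\perp$ has $y_O=0$.
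\end{proof}

Condition (i) of \cite{KOH} is $L_A=0$ \cite[Lemma 2]{KOH}. For a protected set $E_P$, which may be assumed to contain $O$, condition (ii) says that $y_{E_P}$ determines $y_I$ on $\cY_A$ \cite[Lemma 3]{KOH}. This is $D_A=0$ for $\Omega=\FF^{E_P}$. We measure the failure of the two conditions on a set $S$ of sessions by
\begin{equation}\label{rA}
r_A(S)=\dim(L_A\cap\FF^{I_S})+\dim(D_A\cap\FF^{I_S}).
\end{equation}

\section{Exact leakage for general network}\label{S3}
\subsection{Coding scheme}
Each $g\in G$ is now assigned a qudit $\cH_g$. Authenticated public classical communication to the terminals is free. With $\omega=e^{2\pi i/p}$ and the trace $\tr:\FF_q\to\FF_p$, put
\[
\sX(x)\ket{y}=\ket{y+x},\qquad \sZ(u)\ket{y}=\omega^{\tr u\cdot y}\ket{y}.
\]
The Fourier basis of a qudit consists of the vectors $\ket{\tilde\beta}=q^{-1/2}\sum_y\omega^{\tr\beta y}\ket{y}$.

We say that $t_j$ \emph{needs} the outcome on $g\in I\cup E$ if $y(a,0)_g$ depends on $a_{I_j}$. Let $P$ consist of $O$ and, optionally, edges whose outcomes are needed by no node other than their head. Let $\pi$ be a secret pad, uniform on a subspace $\Pi\subset\FF^{G\setminus P}$ and independent of $b$. Its entry $\pi_g$ is known to the head of $g$ and to the terminals that need the outcome on $g$. We set $\Omega=\FF^P\oplus\Pi$.

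\medskip\noindent{\bf Protocol 1.} The input is a state on $\cH_I$.
\begin{enumerate}
\item \emph{Transmission.} For each $e\in E\cup O$ in order, the tail of $e$ prepares $\ket0$ in $\cH_e$ and adds $x_e(y,b)$ to it, controlled on the computational basis of the systems it has received. If $e\in E$, it sends $\cH_e$.
\item \emph{Measurement.} For each $g\in I\cup E$, the head of $g$ measures $\cH_g$ in the Fourier basis and obtains $\beta_g$. If $g\notin P$, it announces $\beta_g+\pi_g$.
\item \emph{Recovery.} The terminals apply $\sZ(u)$ to $\cH_O$, where $u$ is defined by $u\cdot a=\sum_{g\in I\cup E}\beta_g\,y(a,0)_g$.
\end{enumerate}
\medskip

When $\Pi$ is a coordinate subspace, this is the protocol of \cite{KOH}. The choice $P=O$, $\Pi=0$ is always available and uses no pad.

\subsection{Validity analysis}
Without attack, Step 1 maps $\ket a$ to $\ket{y(a,b)}$. Step 2 leaves $\ket a$ on $\cH_O$ with the phase $\omega^{-\tr u\cdot a}$, times a factor independent of $a$. Step 3 removes this phase, and $t_j$ can compute its part of $u$ from the outcomes that it needs. Hence Protocol 1 implements the identity channel, as shown in \cite{KLNR,KOH}.

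\subsection{Security analysis}
In an attack on $A$, Eve prepares a finite-dimensional memory in a state $\ket\phi$. For each $e\in A$, she applies a unitary $U_e$ to the memory and $\cH_e$ while the latter is in transit. She also reads all announcements. Let $\cE$ be the channel from the input to her final memory and the announcements.

\begin{definition}
A protocol is \emph{secure} if, for every attack on every $A\in\cA$, the output of Eve's channel does not depend on the input state.
\end{definition}

By the Choi isomorphism, this is equivalent to the definition in \cite{KOH}, which requires Eve to be uncorrelated with the reference of a maximally entangled input.

Let $V=\FF^I\oplus\FF^I=\bigoplus_jV_j$, where $V_j=\FF^{I_j}\oplus\FF^{I_j}$, and let $\pr_S$ be the projection onto $V_S=\bigoplus_{j\in S}V_j$. Put $\sW(a,u)=\sX(a)\sZ(u)$. For a subspace $N\subset V$, define the twirl
\[
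\cT_N(\rho)=\frac1{|N|}\sum_{w\in N}\sW(w)\rho\,\sW(w)^\dagger .
\]
We have $\cT_N\circ\cT_{N'}=\cT_{N+N'}$, and $\cT_V$ maps every state to the completely mixed state. Set $N_A=L_A^\perp\oplus D_A^\perp$. Since $N_A^\perp=L_A\oplus D_A$, \eqref{rA} can be written as
\begin{equation}\label{rN}
r_A(S)=2k(S)-\dim\pr_S N_A=\dim V/(N_A+V_{[n]\setminus S}).
\end{equation}

\begin{theorem}\label{T1}
For every $q$, every linear code, and every $A\subset E$, Protocol 1 has the following properties.

(a) Every attack on $A$ satisfies $\cE=\cE\circ\cT_{N_A}$.

(b) There are an attack on $A$ and a channel $\cR$ such that $\cR\circ\cE=\cT_{N_A}$.

(c) Let the input of each session $j$ be maximally entangled with a reference $R_j$. Then the maximum of $I(R_S;\mathrm{Eve})$ over all attacks on $A$ equals $r_A(S)$.
\end{theorem}

\begin{corollary}\label{C1}
Protocol 1 is secure if and only if $L_A=D_A=0$ for all $A\in\cA$.
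\end{corollary}
\begin{proof}
If $L_A=D_A=0$, then $N_A=V$ and (a) applies. Otherwise $r_A([n])>0$ and (c) applies.
\end{proof}

The ``if'' part for coordinate subspaces $\Pi$ is \cite[Theorem 2]{KOH}. Allowing other subspaces reduces the key at no cost in rate.

\begin{corollary}\label{C2}
If $q\ge|\cA|$, every pad space $\Pi$ has a subspace $\Pi'$ of dimension at most $h$ that gives the same $D_A$ for all $A\in\cA$.
\end{corollary}
\begin{proof}
By Lemma \ref{L1}, $Y_A=\{y\in\cY_A\mid y_P=0\}$ has dimension at most $h$. So $\Pi\cap Y_A^\perp$ has codimension at most $h$ in $\Pi$. Lemma \ref{L2}(b) in Appendix \ref{AA} gives $\Pi'$ with $\dim\Pi'\le h$ and $\Pi'+(\Pi\cap Y_A^\perp)=\Pi$ for all $A$. A vector of $Y_A$ is then orthogonal to $\Pi'$ if and only if it is orthogonal to $\Pi$.
\end{proof}

\subsection{Security proof}
\begin{proof}[Proof of Theorem \ref{T1}]
For fixed $b$, Step 1 under attack is the isometry
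\begin{equation}\label{Vb}
F_b\ket a=\sum_{y\in\cY_A(b),\ y_I=a}\ket y\otimes\ket{\psi(y_A,x_A(y,b))},\qquad
\ket{\psi(y_A,x_A)}=\prod_{e\in A}\bra{y_e}U_e\ket{x_e}\,\ket\phi ,
\end{equation}
where later edges stand to the left in the product. Let $\cM$ be the channel that traces out $\cH_P$, measures the other $\cH_g$ in the Fourier basis, and adds $\pi$ to the outcomes. Step 3 does not affect Eve, so
\begin{equation}\label{Eve}
\cE(\rho)=q^{-n'}\sum_b(\cM\otimes\mathrm{id})(F_b\rho F_b^\dagger).
\end{equation}
The operators $\sX(y)$ are diagonal in the Fourier basis, and $\sZ(v)$ shifts the outcomes by $v$. Hence $\cM$ is unchanged if its input is conjugated by $\sX(y)$ with $y\in\FF^G$, or by $\sZ(v)$ with $v\in\Omega$.

\emph{Part (a).} Let $a\in L_A^\perp$. Choose $b^0$ such that $y^0=y(a,b^0)$ vanishes on $A$. The substitution $(y,b)\to(y+y^0,b+b^0)$ maps $\cY_A(b)$ onto $\cY_A(b+b^0)$ and changes neither $y_A$ nor $x_A(y,b)$. Therefore
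\[
F_{b+b^0}\,\sX(a)=(\sX(y^0)\otimes1)F_b .
\]
Since $b$ is uniform, \eqref{Eve} shows that $\cE$ is invariant under conjugation of the input by $\sX(a)$.

Next let $u\in D_A^\perp$. As a vector of $\FF^G$, it lies in $(\cY_A\cap\Omega^\perp)^\perp=\cY_A^\perp+\Omega$. Write $u=v'+v$ with $v'\in\cY_A^\perp$ and $v\in\Omega$. On $\cY_A(b)$ we have $u\cdot y_I=v'\cdot y(0,b)+v\cdot y$. Thus $F_b\sZ(u)$ equals $(\sZ(v)\otimes1)F_b$ up to a global phase, and $\cE$ is invariant under $\sZ(u)$ as well. This proves (a).

\emph{Part (b).} On each $e\in A$, let Eve keep the incoming qudit and forward half of a maximally entangled pair. Then $\ket{\psi(y_A,x_A)}=q^{-|A|/2}\ket{y_A,x_A}$. We show that each $\sZ(u)$ with $u\in L_A$, and each $\sX(a)$ with $a\in D_A$, is the image under the adjoint $\cE^\dagger$ of a unitary on Eve's systems.

For $y\in\cY_A(b)$, the difference $y-y(y_I,b)$ is a linear function of the injected errors $y_A-x_A(y,b)$. So the two registers in Eve's memory determine $y(y_I,b)_A$. By Lemma \ref{L1}(a), they determine $u\cdot y_I$ for $u\in L_A$. Hence there is a diagonal unitary $T$ on the memory with $(1\otimes T)F_b=F_b\sZ(u)$ for all $b$. It satisfies $\cE^\dagger(T)=\sZ(u)$.

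For $a\in D_A$, choose $y^0\in\cY_A\cap\Omega^\perp$ with $y^0_I=a$. Substituting $y\to y+y^0$ in \eqref{Vb} gives
\[
F_b\,\sX(a)=(\sX(y^0)\otimes T')F_b,\qquad T'=\sX\bigl(y_A^0,x_A(y^0,0)\bigr).
\]
Let $T''$ multiply the announced vector $\gamma=\beta_{G\setminus P}+\pi$ by the phase $\omega^{-\tr y^0\cdot\gamma}$. Since $y^0_P=0$ and $y^0\cdot\pi=0$, we have $\cM^\dagger(T'')=\sX(y^0)$. Therefore $\cE^\dagger(T''\otimes T')=\sX(a)$.

These operators $\sZ(u)$ and $\sX(a)$ generate the commutant $\mathfrak A$ of $\sW(N_A)$, and $\cT_{N_A}$ is the self-adjoint projection onto $\mathfrak A$. Lemma \ref{L3} in Appendix \ref{AA} gives a unital completely positive map $\Gamma$ on $\mathfrak A$ with $\cE^\dagger\circ\Gamma=\mathrm{id}$. The channel defined by $\cR^\dagger=\Gamma\circ\cT_{N_A}$ proves (b).

\emph{Part (c).} By (a), (b), and data processing, the maximum is the mutual information between $R_S$ and the output of $\cT_{N_A}$. The outputs of the sessions outside $S$ are completely mixed and independent of $R_S$ and the remaining outputs. The latter systems are in a uniform mixture of $|\pr_SN_A|$ orthogonal maximally entangled states. The mutual information is thus $2k(S)-\dim\pr_SN_A$, which is $r_A(S)$ by \eqref{rN}.
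\end{proof}

The proof of (a) does not use the unitarity of $U_e$, so it applies to each branch of a measurement by Eve. Consequently, all our secure codes remain secure if she selects the edges adaptively from her measurement results, as long as they stay within a member of $\cA$.

\section{Secure quantum network coding without recoverability}\label{S4}
\subsection{Coding scheme}
We keep Protocol 1, with any fixed $P$ and $\Pi$, and add operations at the ends of each session.

\begin{definition}
An \emph{end-to-end code} with parameters $(m_j,\kappa_j)_{j\in[n]}$ and $\sigma$ consists of the following.
\begin{itemize}
\item The nodes $s_j$ and $t_j$ share a classical key $K_j$. The keys are independent of the messages, $b$, and $\pi$. They satisfy $H(K_j)\le\kappa_j$ and $H(K_1,\ldots,K_n)\le\sigma$.
\item Encoder $j$ is an arbitrary quantum operation depending on $K_j$. It maps $m_j$ message qudits to $\cH_{I_j}$ and a public classical message.
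\item Decoder $j$ is an arbitrary quantum operation on $\cH_{O_j}$, depending on $K_j$ and the encoders' public messages.
\end{itemize}
The code is \emph{perfect} if its composition with Protocol 1 is secure and implements the identity channel when there is no attack.
\end{definition}

The simplest case shows the idea. Suppose that $L_A=0$ and $k_j=2$. The source draws $z\in\FF$ privately and inputs $\ket z\bra z\otimes\sZ(z)\rho\,\sZ(z)^\dagger$. Classical secrecy hides $z$ and the computational-basis value of the message, while $z$ hides the phase. Thus one sacrificed qudit removes two leaked dimensions.

\subsection{Security analysis}
\begin{theorem}\label{T2}
Fix any linear code, and let $q>|\cA|$. Let $m_j,\kappa_j,\sigma$ be nonnegative integers with $m_j\le k_j$. A perfect end-to-end code with these parameters exists if and only if
\begin{equation}\label{region}
r_A(S)\le 2\bigl(k(S)-m(S)\bigr)+\min\{\kappa(S),\sigma\}\qquad\text{for all }A\in\cA,\ S\subset[n].
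\end{equation}
The ``only if'' part holds for every $q$.
\end{theorem}

The next corollary needs no protected edges, so it can be used with $P=O$ and $\Pi=0$. A secret classical code is the case $\lambda=0$. We write $x^+=\max\{x,0\}$.

\begin{corollary}\label{C3}
Let $q>|\cA|$, and suppose that $\dim L_A\le\lambda$ for all $A\in\cA$. For any integers $\kappa_j\ge0$, there is a perfect end-to-end code with $\sigma=h+\lambda$ and
\begin{equation}\label{rate}
m_j=k_j-\Bigl\lceil\tfrac12\bigl(\min\{k_j,h\}+\min\{k_j,\lambda\}-\kappa_j\bigr)^+\Bigr\rceil .
\end{equation}
In particular, a secret classical code gives $m_j=k_j-\lceil\min\{k_j,h\}/2\rceil$ with no key, and $m_j=k_j$ with keys of total entropy at most $h$.
\end{corollary}
\begin{proof}
By Lemma \ref{L1}, $r_A(S)\le\min\{k(S),h\}+\min\{k(S),\lambda\}$. This is at most $h+\lambda$, and also at most $\sum_{j\in S}(\min\{k_j,h\}+\min\{k_j,\lambda\})$. Hence \eqref{region} holds.
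\end{proof}

Suppose now that each edge carries a packet of $\ell$ qudits, all exposed when the edge is attacked. Then $\ell$ copies of the code form a code with parameters $\ell k_j,\ell h,\ell\lambda$ and the same $|\cA|$. So $\ell=2$ removes the rounding in the keyless rate. Packets also meet the condition on $q$, because a code over $\FF_q$ is a code over $\FF_{q^\ell}$ with the same numbers $r_A(S)$.

\subsection{Security proof}
\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Necessity.} Let the message of session $j$ be maximally entangled with $R_j$. Denote by $Q_S$ the quantum outputs of the encoders in $S$, and by $C$ all the encoders' public messages. Correct decoding gives $2m(S)\le I(R_S;Q_SCK_S)$.

By Theorem \ref{T1}(b), Eve can obtain $C$ together with the system $Q_S'$ that results from applying $\sW(w)$ to $Q_S$, where $w$ is independent and uniform on $\pr_SN_A$. Security gives $I(R_S;Q_S'C)=0$. Knowledge of $w$ restores $Q_S$, and a classical variable increases mutual information by at most its entropy. Hence
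\[
2m(S)\le I(R_S;Q_S'CK_Sw)\le H(K_S)+H(w)\le\min\{\kappa(S),\sigma\}+2k(S)-r_A(S),
\]
which is \eqref{region}.

\emph{Sufficiency.} Put $g_j=k_j-m_j$, and equip $V_j$ with the symplectic form $\langle(a,u),(a',u')\rangle=u\cdot a'-u'\cdot a$. We will find nondegenerate subspaces $J_j\subset V_j$ of dimension $2g_j$, subspaces $\Lambda_j\subset V_j$ of dimension at most $\kappa_j$, and a subspace $\Lambda\subset\bigoplus_j\Lambda_j$ of dimension at most $\sigma$, such that
\begin{equation}\label{span}
N_A+J+\Lambda=V\quad\text{for all }A\in\cA,\qquad\text{where }J=\textstyle\bigoplus_jJ_j.
\end{equation}

Introduce $2g_j$ \emph{ancilla variables} and $\kappa_j$ \emph{key variables}, each ranging over $V_j$. Fix $A$ and let $\nu=\dim V/N_A$. Call a set of variables independent if they can take values that are linearly independent in $V/N_A$. By Lemma \ref{L4} in Appendix \ref{AA}, this defines a matroid. In its rank formula for a set $T$, consider $T'\subset T$, and let $S$ be the set of sessions with no variable in $T'$. By \eqref{rN}, the ranges of the variables in $T'$ span a subspace of $V/N_A$ of dimension $\nu-r_A(S)$. Moreover, $T\setminus T'$ contains all variables of $T$ that belong to $S$. Using \eqref{region}, the set of all variables and the set of ancilla variables therefore have ranks at least
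\[
\nu+\min_S\{2g(S)+\kappa(S)-r_A(S)\}\ge\nu
\quad\text{and}\quad
\nu+\min_S\{2g(S)-r_A(S)\}\ge\nu-\sigma ,
\]
respectively. Extend a maximal independent set of ancilla variables to a basis of the matroid. This basis has $\nu$ elements, of which at most $\sigma$ are key variables. The determinant of their images in $V/N_A$ is a nonzero multilinear form $f_A$.

For each $j$, the Pfaffian of the symplectic Gram matrix of the ancilla variables of session $j$ is also a multilinear form. It is nonzero because $g_j\le k_j$. Each variable occurs in at most $|\cA|+1\le q$ of all these forms. By Lemma \ref{L2}(c), some assignment makes all of them nonzero.

Let $J_j$ and $\Lambda_j$ be the spans of the ancilla values and key values of session $j$. Then $J_j$ is nondegenerate of dimension $2g_j$. Since $f_A\ne0$, we have $N_A+J+\bigoplus_j\Lambda_j=V$, and $N_A+J$ has codimension at most $\sigma$. Applying Lemma \ref{L2}(b) to the intersections of the spaces $N_A+J$ with $\bigoplus_j\Lambda_j$ gives $\Lambda$ satisfying \eqref{span}.

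We now define the code. The operators $\sW(w)$ with $w\in J_j$ span a $*$-algebra of dimension $q^{2g_j}$, whose center is trivial by nondegeneracy. Thus $\cH_{I_j}$ factors into a subsystem of $g_j$ qudits, on which this algebra acts, and a subsystem of $m_j$ qudits. Let $(K_1,\ldots,K_n)$ be uniform on $\Lambda$, so that $K_j\in\Lambda_j$ and the entropy constraints hold. Encoder $j$ puts the message in the second subsystem and the completely mixed state in the first, and then applies $\sW(K_j)$. Decoder $j$ applies $\sW(K_j)^\dagger$ and discards the first subsystem. Without attack, the result is the identity channel.

Let $\hat\rho$ be the joint encoded state before the keys are applied. It satisfies $\cT_J(\hat\rho)=\hat\rho$. By Theorem \ref{T1}(a) and \eqref{span}, Eve's state is
\[
\cE(\cT_\Lambda(\hat\rho))=\cE\circ\cT_{N_A}\circ\cT_\Lambda\circ\cT_J(\hat\rho)=\cE(\cT_V(\hat\rho)),
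\]
which does not depend on the messages.
\end{proof}

\section{Optimality among all protocols}\label{S5}
Theorem \ref{T2} keeps the operations inside the network fixed. We now show that redesigning them cannot improve the guarantee of Corollary \ref{C3}.

\subsection{Network and converse bound}
Fix integers $n,k,h\ge1$ and $0\le\lambda\le\min\{k,h\}$, and put
\[
c=\min\{k,h\}-\lambda,\qquad d=\max\{k,h\}.
\]
The network $\cN(n,k,h,\lambda)$ has sources $s_1,\ldots,s_n$, a common terminal $t$, and one further node $v$. There are $c$ parallel edges from $v$ to each $s_j$, $c$ from $v$ to $t$, and $d$ from each $s_j$ to $t$. Eve may attack any $h$ edges.

In a \emph{general protocol}, each edge carries $\ell$ qudits and the nodes perform arbitrary quantum operations. Every node may send unlimited public messages to $t$, and the messages of $v$ may also be heard by the sources. The nodes may preshare finite classical keys with any joint distribution, independent of the messages. The key $K_j$ of $s_j$ satisfies $H(K_j)\le\kappa_j$, while the keys of $v$ and $t$ are unrestricted. Source $s_j$ sends $m_j$ qudits, which we take to be maximally entangled with $R_j$, and we write $R=R_1\cdots R_n$.

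\begin{theorem}\label{T3}
(a) For all sufficiently large $q$, the network $\cN(n,k,h,\lambda)$ has a linear classical code with $k_j=k$ and $\dim L_A\le\lambda$ for all $A$, in which no randomness is preshared between nodes.

(b) Suppose that a general protocol on this network has entanglement fidelity $1-\varepsilon$ without attack, and $I(R;\mathrm{Eve})\le\delta$ under every attack. Then
\begin{equation}\label{conv}
2(1-\varepsilon)\sum_jm_j\le n\ell\bigl(2k-\min\{k,h\}-\lambda\bigr)+\ell c+\sum_j\kappa_j+n\delta+H_{\rm b}(\varepsilon),
\end{equation}
where $H_{\rm b}$ is the binary entropy.
\end{theorem}

\begin{corollary}\label{C4}
Let $n>c$, and consider secure and perfectly correct general protocols with $\ell=1$.

(a) If all $\kappa_j$ equal an integer $\kappa\le\min\{k,h\}+\lambda$, no protocol has $\min_jm_j$ larger than the value \eqref{rate}.

(b) If $k\ge h$, no protocol achieves $m_j=k$ for all $j$ with keys generated from fewer than $h+\lambda$ symbols.
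\end{corollary}
\begin{proof}
Divide \eqref{conv} by $n$. Since $c/n<1$, integrality gives $2\min_jm_j\le2k-\min\{k,h\}-\lambda+\kappa$, which is (a). For (b), take $\kappa$ to be the number of symbols from which the keys are generated.
\end{proof}

With $\lambda=0$, part (b) also shows that the bound $h$ in Corollary \ref{C2} is optimal. By \eqref{conv}, long blocks with vanishing error and leakage gain at most $c/(2n)$ per session over the unrounded rate.

If a classical code relies on a preshared pad, some loss already follows from the key bound for the quantum one-time pad \cite{AMTW}. One could then hope to avoid the loss by enlarging the shared randomness. The codes in Theorem \ref{T3} have no shared randomness to enlarge.

\subsection{Proof of the converse bound}
Part (a) is proved in Appendix \ref{AB}. For (b), the idea is that the sources are correlated with each other and with $t$ only through $v$ and the keys, and that every secret qudit consumes two units of this correlation.

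\begin{proof}[Proof of Theorem \ref{T3}(b)]
Nothing reaches $v$, and the sources hear only from $v$. We may therefore assume that $v$ acts first, then the sources, and finally $t$. Let $C_0$ be the public message of $v$. Let $B_j$ consist of $K_j$ and the $\ell c$ qudits that $s_j$ receives. Let $B_0$ consist of the terminal's key $K_t$ and the $\ell c$ qudits that it receives from $v$. Let $Y_j$ consist of the $\ell d$ qudits and the public message sent by $s_j$, and put $Y=Y_1\cdots Y_n$.

For systems $X_0,\ldots,X_n$, define the conditional total correlation
\[
\Delta(X_0;\ldots;X_n)=\sum_{i=0}^nH(X_i|C_0)-H(X_0\cdots X_n|C_0).
\]
It is the average over $C_0$ of the relative entropy between the joint state and the product of its marginals. So it does not increase under local channels that depend on $C_0$. The system $R_jY_j$ is obtained from $B_j$ by such a channel, which prepares the entangled message and runs the operation of $s_j$. Hence
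\begin{equation}\label{mono}
\Delta(B_0;R_1Y_1;\ldots;R_nY_n)\le\Delta(B_0;B_1;\ldots;B_n).
\end{equation}

Since $K_t$ is classical, $H(B_0\cdots B_n|C_0)\ge H(K_t|C_0)$. Also, $H(B_0|C_0)\le H(K_t|C_0)+\ell c$, and $H(B_j|C_0)\le\kappa_j+\ell c$ for $j\ge1$. Thus
\begin{equation}\label{up}
\Delta(B_0;B_1;\ldots;B_n)\le(n+1)\ell c+\sum_j\kappa_j .
\end{equation}

The systems $R_1,\ldots,R_n,C_0$ are independent, so $H(R_jY_j|C_0)=H(R_j)+H(Y_j|C_0)-I(R_j;Y_jC_0)$. Subadditivity then gives
\begin{align}
\Delta(B_0;R_1Y_1;\ldots;R_nY_n)
&\ge H(R)+H(B_0Y|C_0)-H(RB_0Y|C_0)-\sum_jI(R_j;Y_jC_0)\nonumber\\
&=I(R;B_0YC_0)-\sum_jI(R_j;Y_jC_0).\label{low}
\end{align}

Eve can keep the contents of $h$ of the $d$ edges leaving $s_j$, along with all public messages. The other $\ell(d-h)$ qudits of $Y_j$ increase the mutual information by at most $2\ell(d-h)$. Therefore
\begin{equation}\label{sec}
I(R_j;Y_jC_0)\le\delta+2\ell(d-h).
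\end{equation}

Finally, the terminal decodes from $B_0YC_0$. Test whether $R$ and its output are in the ideal entangled state. The actual state passes with probability $1-\varepsilon$, and the product of its marginals passes with probability $q^{-2\sum_jm_j}$. Data processing for the relative entropy gives
\begin{equation}\label{fano}
I(R;B_0YC_0)\ge2(1-\varepsilon)\sum_jm_j-H_{\rm b}(\varepsilon).
\end{equation}
Combining \eqref{mono}--\eqref{fano} with $c+2(d-h)=2k-\min\{k,h\}-\lambda$ proves \eqref{conv}.
\end{proof}

\section{Examples}\label{S6}
\subsection{Butterfly network}
Consider the code of \cite[Section IV-A]{KOH}, with $q$ odd and $h=1$. Its inputs are $y_1=a_1$ and $y_2=a_2$, its edges are numbered $5,\ldots,11$, and its outputs are $y_{12}$ and $y_{13}$. For $b=0$, the code is
\begin{gather*}
y_5=2a_1,\quad y_6=2a_2,\quad y_7=a_1,\quad y_8=a_2,\quad y_9=y_5+y_6,\\
y_{10}=y_{11}=y_9,\quad y_{12}=y_{11}/2-y_8,\quad y_{13}=y_{10}/2-y_7 .
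\end{gather*}
The shared random symbol has a nonzero coefficient on every edge, so $L_A=0$. The line $\{y\in\cY_A\mid y_O=0\}$ is generated by a vector with the following entries.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
attacked edge&$5,6,9$&$7$&$8$&$10$&$11$\\\hline
$(a_1,a_2)$&$(1,1)$&$(0,1)$&$(1,0)$&$(0,1)$&$(1,0)$\\\hline
$(y_{10},y_{11})$&$(2,2)$&$(2,2)$&$(2,2)$&$(0,2)$&$(2,0)$\\\hline
\end{tabular}
\end{center}
By the last column and Corollary \ref{C1}, protecting only edge $11$ and the outputs, as listed in \cite{KOH}, is not secure against an attack on edge $11$. This agrees with an attack described in the preprint \cite{OKH}, which uses two independent pads for edges $10$ and $11$. On the other hand, $y_{10}+y_{11}\ne0$ in every column. Hence one symbol shared by the two terminals suffices, provided that it is added to both $\beta_{10}$ and $\beta_{11}$.

\subsection{Network whose quantum capacity is about half of the classical rate}
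In $\cN(n,1,1,0)$, let $v$ send a random symbol $b$ to every other node, and let $s_j$ send $a_j+b$. This classical code is secret and has sum rate $n$. By \eqref{conv}, the secure quantum sum rate without keys is at most $(n+1)/2$. For $n\ge2$ and $q\ge3$, this is the exact capacity, as the following protocol with $\ell=2n$ shows.

Each source encodes each of $n+1$ message qudits by $\ket a\mapsto q^{-1/2}\sum_z\ket{z,z+a,z+\alpha a}$, where $\alpha\ne0,1$, and discards the third share. The two remaining shares recover the message, while each share alone is independent of it \cite{CGL}. The first shares of $s_j$ go directly to $t$. The second shares are teleported to $t$ with $n+1$ entangled pairs prepared by $v$. One half of each pair goes to $s_j$. Of the other halves, two use the edge from $v$ to $t$, and $n-1$ pass through $s_{j+1}$, with indices modulo $n$. Every edge then carries exactly $2n$ qudits.

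For each message qudit, an attacked edge touches its first share or its entangled pair, but not both. If the pair is untouched, the teleportation outcome is uniform and independent of the message and of Eve's systems. Eve's view can thus be produced from one share of each qudit, so the protocol is secure. Its sum rate is $n(n+1)/(2n)=(n+1)/2$.

\section{Advantages over existing secure quantum network codes}\label{S7}
Consider any linear code on $\cN(n,k,h,0)$ that satisfies the recoverability condition of \cite{KOH}, and let $p_j$ be the number of protected input edges of session $j$. If Eve replaces $h$ edges leaving $s_j$ by zero, the protected edges depend on the message of that session only through $p_j+d-h$ symbols. So the rate of the session is at most $p_j+k-\min\{k,h\}$. Each protected input edge consumes an independent pad. This gives the following comparison, where the keyless entry for our code uses $\ell=2$.
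\begin{center}
\begin{tabular}{|l|c|c|}\hline
&\cite[Theorem 2]{KOH}, any linear code&Corollary \ref{C3}\\\hline
rate per session without key&at most $k-\min\{k,h\}$&$k-\min\{k,h\}/2$\\\hline
total key entropy at rate $k$&at least $n\min\{k,h\}$&at most $h$\\\hline
\end{tabular}
\end{center}
One can also use the network twice, first to distribute pads for all input edges and then to run the protocol of \cite{KOH}. This gives the rate $k/2$. It is below our rate when $k>h$ and equals it when $k\le h$, in which case Theorem \ref{T3} shows that it is optimal.

The error-correcting codes of \cite{SH1,SH2,HS} also guarantee delivery, which ours do not. They require unitary node operations, and in the unicast case their worst-case loss is about two qudits per attacked edge. Ramp quantum secret sharing \cite{OSIY} gives secrecy alone at a loss of one qudit per attacked edge, which corresponds to $\lambda=h$ in \eqref{rate}. Starting from a secret classical code reduces the loss to half a qudit.

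\section{Conclusion}
We have replaced the sufficient condition of \cite{KOH} by an exact leakage formula and an exact trade-off between rate and key. Every secret linear classical code over a large enough field yields a single-shot secure quantum code without recoverability. The price is half a qudit or one key symbol for each leaked phase dimension, and in the worst case no protocol with one-way public communication pays less.

Our converse is a worst-case statement, and particular networks may admit better codes than those obtained from a given classical code. Nonlinear classical codes, and perfect secrecy with feedback from the terminals, are not covered by our results.

\appendices
\section{Auxiliary lemmas}\label{AA}
\begin{lemma}\label{L2}
Let all spaces be finite-dimensional over $\FF_q$.

(a) No space is the union of $q$ or fewer proper subspaces.

(b) Given at most $q$ subspaces $N_i\subset U$ of codimension at most $r$, there is a subspace $U'$ with $\dim U'\le r$ and $N_i+U'=U$ for all $i$.

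(c) Consider finitely many nonzero forms, each multilinear in some of the vector variables $w_1,\ldots,w_m$. If each variable occurs in at most $q$ forms, some assignment makes all the forms nonzero.
\end{lemma}
\begin{proof}
In dimension $e\ge1$, such a union has at most $1+q(q^{e-1}-1)<q^e$ elements, which proves (a). For (b), start with $U'=0$ and repeatedly add a vector outside all those spaces $N_i+U'$ that are still proper. Each step lowers every positive codimension by one. For (c), assign the variables in order. For a form that is not yet identically zero, the values of the next variable that would make it so form a proper subspace. By (a), these can all be avoided.
\end{proof}

\begin{lemma}\label{L3}
Let $\cE$ be a channel between finite-dimensional systems, and let $T_i$ be unitaries on its output such that all $\cE^\dagger(T_i)$ are unitary. Let $\mathfrak A$ be the unital $*$-algebra generated by the $\cE^\dagger(T_i)$. Then there is a unital completely positive map $\Gamma$ on $\mathfrak A$ with $\cE^\dagger\circ\Gamma=\mathrm{id}$.
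\end{lemma}
\begin{proof}
Choi's theorem \cite{Choi} states that a unital completely positive map $\Phi$ is a $*$-homomorphism on the algebra of all $T$ satisfying $\Phi(T^\dagger T)=\Phi(T)^\dagger\Phi(T)$ and $\Phi(TT^\dagger)=\Phi(T)\Phi(T)^\dagger$. Hence $\cE^\dagger$ maps the unital $*$-algebra $\mathfrak B$ generated by the $T_i$ homomorphically onto $\mathfrak A$. In finite dimension, $\mathfrak B$ is the direct sum of the kernel and an ideal that is mapped isomorphically onto $\mathfrak A$. Let $\Gamma_0$ be the inverse of this isomorphism, and let $\tau$ be a state on $\mathfrak A$. Then $\Gamma(x)=\Gamma_0(x)+\tau(x)(1-\Gamma_0(1))$ has the required properties.
\end{proof}

The last lemma is the theorem of Rado and Perfect \cite{Rado,Perfect}, applied to a linear matroid.

\begin{lemma}\label{L4}
Let $U_1,\ldots,U_m$ be subspaces of a finite vector space. The sets $T\subset[m]$ that admit linearly independent vectors $u_i\in U_i$, $i\in T$, are the independent sets of a matroid. The rank of a set $T$ is
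\[
\min_{T'\subset T}\Bigl\{\dim\sum_{i\in T'}U_i+|T\setminus T'|\Bigr\}.
\]
\end{lemma}

\section{Construction of the classical code in Theorem \ref{T3}}\label{AB}
The node $v$ draws $b_0\in\FF^c$, and $s_j$ draws $b_j\in\FF^{d-k}$. Each edge leaving $v$ carries a linear form in $b_0$. Each edge leaving $s_j$ carries a linear form in $(a_j,b_j,b_0)$, where $a_j\in\FF^k$ is its message. We regard all coefficients as independent indeterminates and require the following determinants to be nonzero.

First, we take the $c\times c$ determinant of each bundle of edges leaving $v$. Then every $s_j$ and $t$ can compute $b_0$. Second, for each $j$, we take the $d\times d$ determinant of the coefficients of $(a_j,b_j)$ on the edges leaving $s_j$. Then $t$ can compute $a_j$.

Third, let $A$ be a set of $h$ edges. If more than $c$ of them leave $v$, keep only $c$ of those. Call the resulting set $A'$, and put $\mu=\min\{|A'|,h-\lambda\}$. Since $c\le h-\lambda$, we can choose $\mu$ edges of $A'$ that include all its edges leaving $v$. Match the latter to distinct entries of $b_0$. Each edge leaving a source involves $c+d-k=h-\lambda\ge\mu$ random symbols, so the matching extends greedily to all $\mu$ edges. The corresponding $\mu\times\mu$ minor of the coefficients of $b=(b_0,\ldots,b_n)$ is thus a nonzero polynomial, and we require it to be nonzero as well.

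Under this requirement, the edges of $A'$ leaving $v$ carry independent forms. If any edge was removed from $A$, there are $c$ of these forms, and they determine the removed ones. Hence $(a,b)\mapsto y(a,b)_A$ has rank at most $|A'|$, while $b\mapsto y(0,b)_A$ has rank at least $\mu$. By Lemma \ref{L1}(a), $\dim L_A\le|A'|-\mu\le\lambda$.

The product of all these determinants is a nonzero polynomial whose degree does not depend on $q$. It is nonzero at some point once $q$ exceeds this degree. This proves Theorem \ref{T3}(a).

\end{document}
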